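\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\skn}{\par\smallskip\noindent}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\IH}{{\rm IH}}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\db}{\bar\partial}
\newcommand{\into}{\hookrightarrow}
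\newcommand{\simto}{\xrightarrow{\,\sim\,}}
\begin{document}
\title[Frontier Hodge numbers and K\"ahler forms]{Frontier Hodge numbers\\and K\"ahler forms on nearby fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Kerr, Laza, and Saito proved that the frontier Hodge numbers are constant in an analytic one-parameter family whose central fiber is projective with rational singularities, both for desingularizations and for intersection cohomology, and that the corresponding Hodge filtrations are strict. We give a short proof of this theorem by constructing K\"ahler forms on desingularizations of the nearby fibers. No nearby cycles, mixed Hodge structures, or Du~Bois complexes are used. Hodge modules enter only in passing from one desingularized fiber to the intersection cohomology of that fiber.
\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bsn
A {\it rational singularity} is one that the cohomology of the structure sheaf cannot distinguish from its desingularization. For a compact K\"ahler manifold of dimension $n$, this cohomology determines the {\it frontier} Hodge numbers, namely the $h^{p,q}$ with $0\le p,q\le n$ and $pq(n-p)(n-q)=0$. One therefore expects these numbers to stay constant when a variety with rational singularities is deformed. For algebraic families this follows from the work of Du~Bois and Jarraud \cite{DJ}, \cite{DB} and of Elkik \cite{El}, because rational singularities are Du~Bois \cite{Kov}, \cite{Sa3}; see \cite[Remark~3]{KLS}. In an analytic family the nearby fibers need not be algebraic, and one has to show that Hodge theory applies to them at all.
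\sk
For a reduced compact complex space $Z$ and a compact complex manifold $W$, put
$$h^q(\OO_Z):=\dim H^q(Z,\OO_Z),\qquad h^{p,q}_{\IH}(Z):=\dim\Gr_F^p\IH^{p+q}(Z),$$
$$h^{p,q}(W):=\dim\Gr_F^pH^{p+q}(W,\C).$$
The Hodge filtration $F$ and the meaning of its strictness are recalled in (1.1). Our purpose is to give a simple proof of the main theorem of Kerr, Laza, and Saito.
\msn
{\bf Theorem 1} (\cite[Theorem 1]{KLS}). {\it Let $X$ be a connected reduced complex space, and $f:X\to\De$ a proper surjection to a disk with fibers of pure dimension $n$. Suppose that $X_0$ is a reduced projective space with rational singularities. After shrinking $\De$, the following holds for any desingularizations $\Xt_t\to X_t$. The Hodge filtrations of $H^j(\Xt_t)$ and $\IH^j(X_t)$ are strict for all $j$ and all $t\in\De$, and}
\begin{gather}
h^{p,q}_{\IH}(X_0)=h^{p,q}(\Xt_0)=h^{p,q}_{\IH}(X_t)=h^{p,q}(\Xt_t)\quad\text{\it for frontier }(p,q),\tag{1}\\
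h^q(\OO_{X_0})=h^q(\OO_{\Xt_0})=h^q(\OO_{X_t})=h^q(\OO_{\Xt_t})\quad\text{\it for all }q.\tag{2}
\end{gather}
\sk
In \cite{KLS} the desingularizations may have to be replaced by the fibers of a desingularization of $X$; this proviso turns out to be unnecessary. The proof given there obtains strictness and Hodge symmetry from the mixed Hodge module of nearby cycles, and obtains the equalities by computing the $V$-filtration on the lowest Hodge piece of the intersection complex of $X$. We use instead the two statements below. The first is about the family, and the second is about a single space.
\msn
{\bf Theorem 2.} {\it Under the hypotheses of Theorem~$1$, and after shrinking $\De$, there is a projective desingularization $\pi:\X\to X$ such that for every $t\in\De^*$\,$:$
\skn
{\rm(i)} $X_t$ is reduced with rational singularities, and $\X_t\to X_t$ is a desingularization\,$;$
\skn
{\rm(ii)} $h^q(\OO_{X_t})=h^q(\OO_{X_0})$ for all $q$\,$;$
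\skn
{\rm(iii)} the manifold $\X_t$ is K\"ahler.}
\msn
{\bf Proposition 1.} {\it Let $Z$ be a reduced compact complex space of pure dimension $n$ with rational singularities, and $\rho:\Zt\to Z$ a projective desingularization with $\Zt$ K\"ahler. Then the Hodge filtration of $\IH^j(Z)$ is strict, and $h^{p,q}_{\IH}(Z)=h^{p,q}(\Zt)$ for frontier $(p,q)$.}
\ms
Parts (ii) and (iii) of Theorem~2 come from one observation, Lemma~2.1: for $q>0$, every class in $H^q(\X_0,\OO_{\X_0})$ is the image of a {\it real} topological class. Such a class extends to a neighborhood of $\X_0$, which gives (ii). For (iii) we pull back the Fubini--Study form by a $C^\infty$ extension of a projective embedding of $\X_0$. The resulting closed form has a $(0,2)$-part of size $O(|t|)$ on $\X_t$, and the lemma lets us cancel it by a closed real form of the same size.
\msn
{\bf Remark 1.} The conclusions of Theorem~2 are not new. Part (i) is Elkik's theorem \cite{El}, and our proof is a rearrangement of hers; compare \cite[Proposition~1.2]{KLS}. The passage from Lemma~2.1 to (ii) is the argument of \cite{DJ}. Part (iii) is a singular version of the stability theorem of Kodaira and Spencer \cite{KoS}. It can be deduced from a result of Namikawa \cite[Proposition~5]{Na}, who uses mixed Hodge theory to verify the hypothesis of Bingener's theorem on deformations of K\"ahler spaces \cite[Theorem~6.3]{Bi}. That hypothesis is the surjectivity of $H^2(X_0,\R)\to H^2(X_0,\OO_{X_0})$, and we owe to these authors the idea of using it.
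\sk
None of these results is assumed below. What we contribute is the reduction of Theorem~1 to Theorem~2, together with direct arguments: (2.1) takes the place of the theory of Du~Bois singularities, and (2.3--4) that of the deformation theory of singular K\"ahler spaces.
\msn
{\bf Remark 2.} The methods of \cite{KLS} also give results which we do not reprove, such as Hodge symmetry near a projective fiber with arbitrary singularities, and restrictions on the limit mixed Hodge structure.
\ms
Section~1 lists the standard results that we quote and proves Theorem~2\,(i). Section~2 contains the remaining proofs.

\bs\bs
\vbox{\centerline{\bf 1. Desingularization of the family}
\bsn
This section fixes the notation and shows that the nearby fibers have rational singularities.}
\msn
{\bf 1.1.~Standard results.} Fibers carry their natural, possibly non-reduced, structure. A {\it desingularization} of a reduced complex space $Z$ is a proper bimeromorphic morphism $\rho:\Zt\to Z$ with $\Zt$ smooth; it is called projective if the morphism $\rho$ is. The space $Z$ has {\it rational singularities} if $\OO_Z\simto\RR\rho_*\OO_{\Zt}$ for one, or equivalently every, desingularization. It is then normal.
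\sk
If $(C,F)$ is a filtered complex of sheaves on $Z$, we call $F$ {\it strict} on the cohomology if all the maps $H^j(Z,F^pC)\to H^j(Z,C)$ are injective. In this case
$$\Gr_F^pH^j(Z,C)=H^j(Z,\Gr_F^pC).$$
For the cohomology of a manifold, $C$ is the holomorphic de Rham complex with $F^p=\Om^{\ge p}$, and strictness is the degeneration of the Hodge-to-de Rham spectral sequence at $E_1$. For the intersection cohomology of a space $Z$ of pure dimension $n$, it is the filtered de Rham complex of the intersection complex Hodge module \cite{Sa1}. We write $(I_Z,F)$ for this complex shifted by $[-n]$, so that $H^j(Z,I_Z)=\IH^j(Z)$ and $(I_Z,F)=(\Om_Z^\bullet,F)$ on the smooth locus.
\sk
Apart from resolution of singularities \cite{Hi}, \cite{BM}, Grauert's coherence theorem, and Serre duality, we quote three results. In (a) and (c), $\rho:\Zt\to Z$ is a projective desingularization of a reduced space of pure dimension $d$.
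\msn
(a) {\it Duality and vanishing} (\cite{RR}, \cite{RRV}; \cite{GR}, \cite{Ta}). Let $\om_Z^\bullet$ be the dualizing complex. The functor $\DD:=\RR{\mathcal H}om(-,\om_Z^\bullet[-d])$ on $D^b_{\rm coh}(\OO_Z)$ satisfies $\DD^2={\rm id}$, and
$$\DD\,\RR\rho_*\OO_{\Zt}=\RR\rho_*\om_{\Zt}=\rho_*\om_{\Zt}.$$
(b) {\it Classical Hodge theory.} On a compact K\"ahler manifold $W$, the Hodge filtration is strict and $h^{p,q}=h^{q,p}$. Holomorphic forms are closed, and each class in $H^q(W,\OO_W)$ has exactly one Dolbeault representative which is {\it antiholomorphic}, that is, the conjugate of a holomorphic $q$-form. Strictness and Hodge symmetry also hold on any compact manifold bimeromorphic to $W$; see \cite[\S5]{DGMS}. (This last fact serves only to allow arbitrary $\Xt_t$ in Theorem~1.)
\msn
(c) {\it Decomposition theorem.} If $Z$ is compact, there is an isomorphism
$$\RR\rho_*(\Om_{\Zt}^\bullet,F)\cong(I_Z,F)\oplus(N,F)\leqno(1.1.1)$$
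in the filtered derived category of $\C_Z$-modules, where $(N,F)$ is filtered acyclic on a dense Zariski-open subset over which $\rho$ is an isomorphism. This is the de Rham form of Saito's decomposition theorem for a projective morphism and constant coefficients; see \cite[Theorem~5.3.1 and Remark~5.3.12]{Sa1} with \cite{De}, and also \cite{Sa2}. It is used only in (2.5).
\msn
{\bf 1.2.~The resolved family.} From now on $f$ is as in Theorem~1, and $Y:=X_0$. Since $f$ is proper, any neighborhood of $Y$ contains the inverse image of a smaller disk.
\sk
No irreducible component $X'$ of $X$ lies in $Y$. Otherwise $X'$ would be a connected component of the normal space $Y$. As $X$ is connected, $X'$ would meet another irreducible component $X''$, necessarily not contained in $Y$ and hence of dimension $n+1$. Then $X''\cap Y$ would have pure dimension $n$ and would contain $X'$, which is absurd. After shrinking $\De$, no component lies in any fiber. Thus $X$ has pure dimension $n+1$, and $f-t$ is a non-zero-divisor for all $t\in\De$. In particular, $X$ is smooth at the smooth points of $Y$.
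\sk
Shrinking $\De$, choose a projective desingularization $\pi:\X\to X$ which is an isomorphism near the smooth points of $Y$, and such that the support of $\pi^{-1}(Y)$ has simple normal crossings. Put
$$g:=f\circ\pi,\qquad D:=\X_0\ \ (\OO_D=\OO_{\X}/g\OO_{\X}),\qquad E:=D_{\rm red}=\textstyle\bigcup_iE_i,$$
with $E_i$ the irreducible components. Since $\pi$ and $Y$ are projective, the possibly non-reduced space $D$ is projective. The intersections $E_J:=\bigcap_{i\in J}E_i$ are therefore projective manifolds. The proper transform $\Yt$ of $Y$ is a disjoint union of some of the $E_i$, and is a projective desingularization of $Y$.
\sk
Let $S\subset X$ be a nowhere dense analytic subset outside which $\pi$ is an isomorphism. Shrinking $\De$ again, we may assume that $g$ has no critical value in $\De^*$, and that no irreducible component of $\pi^{-1}(S)$ lies in a fiber over $\De^*$. For $t\ne0$, the fiber $\X_t$ is then a manifold of pure dimension $n$ which meets $\pi^{-1}(S)$ in dimension $<n$. Hence $\X_t\to X_t$ is projective and bimeromorphic.
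\msn
{\bf 1.3.~Proof of Theorem 2\,(i).} We show that, after shrinking $\De$,
$$\OO_{X_t}\simto\RR\pi_*\OO_{\X_t}\quad\text{for all }t\in\De,\text{ including }t=0.\leqno(1.3.1)$$
For $t\ne0$ this implies that $X_t$ is reduced, and (i) follows.
\sk
Consider the natural morphism $a:\OO_X\to\RR\pi_*\OO_{\X}$ and the complex $P_t:=[\OO_X\xrightarrow{f-t}\OO_X]$ in degrees $-1,0$. The morphism in (1.3.1) is $a\otimes P_t$, so it suffices to prove that $a$ is an isomorphism near $Y$. By (1.1)\,(a) we may prove this for its dual
$$\tau:G\to K,\qquad G:=\pi_*\om_{\X},\quad K:=\DD\OO_X.$$
Since $Y$ has rational singularities, $a\otimes P_0$ has the left inverse
$$\RR\pi_*\OO_D\to\RR\pi_*\OO_{\Yt}\cong\OO_Y.$$
As $P_0$ is self-dual up to a shift, $\tau\otimes P_0$ has a right inverse. Its source is the sheaf $G/fG$, because $G$ is torsion-free. So $\Hc^i(K\otimes P_0)=0$ for $i\ne0$, and $G$ surjects onto $\Hc^0(K\otimes P_0)$. Now
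$$\Hc^iK/f\Hc^iK\subset\Hc^i(K\otimes P_0).$$
By Nakayama's lemma, near $Y$ the complex $K$ is a sheaf in degree $0$ and $\tau$ is surjective. Finally $\tau$ is injective, since it is generically an isomorphism and $G$ is torsion-free.\qed

\bs\bs
\vbox{\centerline{\bf 2. Proofs of the theorems}
\bsn
We now complete the proof of Theorem~2, and then prove Proposition~1 and Theorem~1.}
\msn
{\bf 2.1.~Topological classes.} The spaces $D$ and $E$ have the same points, so the inclusion of the constants in $\OO_D$ defines maps
$$\kappa:H^q(E,\C)\to H^q(D,\OO_D).$$
{\bf Lemma 2.1.} {\it The map $\kappa$ is surjective. For $q>0$, so is its restriction to $H^q(E,\R)$.}
\msn
{\it Proof.} By (1.3.1) for $t=0$ and the hypothesis on $Y$, both $H^q(D,\OO_D)$ and $H^q(\Yt,\OO_{\Yt})$ are identified with $H^q(Y,\OO_Y)$ by pull-back. Thus a class in $H^q(D,\OO_D)$ is determined by its restriction to $\Yt$.
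\sk
Let $\xi\in H^q(D,\OO_D)$, and let $\sigma_i$ be the antiholomorphic representative of $\xi|_{E_i}$. The forms $\sigma_i$ are closed. By the uniqueness in (1.1)\,(b), applied on $E_i\cap E_j$, the forms $\sigma_i$ and $\sigma_j$ have the same restriction to $E_i\cap E_j$. Hence $(\sigma_i)$ is a cocycle in the double complex of $C^\infty$ forms on the $E_J$. This double complex computes $H^\bullet(E,\C)$, by the Mayer--Vietoris resolution
$$0\to\C_E\to\textstyle\bigoplus_i\C_{E_i}\to\bigoplus_{i<j}\C_{E_i\cap E_j}\to\cdots.$$
We obtain a class $c\in H^q(E,\C)$ with $c|_{E_i}=[\sigma_i]$ for every $i$. The classes $\kappa(c)$ and $\xi$ agree on $\Yt$, so they are equal. If $q>0$, then $\kappa(\bar c)$ vanishes on $\Yt$, since the $\bar\sigma_i$ have type $(q,0)$. Therefore $\kappa(c+\bar c)=\xi$.\qed
\msn
{\bf Remark 2.1.} Applying Hodge theory to the strata of a normal crossing variety is a classical device; see \cite[\S4]{GS}. The surjectivity of $H^q(Y,\C)\to H^q(Y,\OO_Y)$ is known from \cite[Chapter~12]{Kol}, \cite{Kov}, \cite{Sa3}. It is enough for us to find the topological class on $E$ rather than on $Y$, and this is why no mixed Hodge theory is needed.
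\msn
{\bf 2.2.~Proof of Theorem 2\,(ii).} Let $z$ be the coordinate of $\De$. The stalk
$$M^q:=(R^qg_*\OO_{\X})_0=H^q(E,\OO_{\X}|_E)$$
is a finite $\C\{z\}$-module; here $|_E$ is the sheaf-theoretic restriction. Multiplication by $g$ on $\OO_{\X}$ gives the exact sequence
$$M^q\xrightarrow{z}M^q\to H^q(D,\OO_D)\to M^{q+1}\xrightarrow{z}M^{q+1}.$$
The second arrow is surjective, because $\kappa$ factors through it. Hence $z$ is injective on every $M^q$, so that
$$M^q\text{ is free},\qquad M^q/zM^q=H^q(D,\OO_D).\leqno(2.2.1)$$
Shrink $\De$ so that all the sheaves $R^qg_*\OO_{\X}$ are free. The same sequence for $g-t$ shows that $\dim H^q(\X_t,\OO_{\X_t})$ is the rank of $R^qg_*\OO_{\X}$ for every $t\in\De$. By (1.3.1) this dimension is $h^q(\OO_{X_t})$.\qed
\msn
{\bf 2.3.~An approximate K\"ahler form.} In (2.3--4), a {\it form} is a $C^\infty$ differential form on a neighborhood of $E$ in the manifold $\X$, and this neighborhood may be shrunk.
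\msn
{\bf Lemma 2.3.} {\it There is a closed real $2$-form $\theta$ such that $\theta^{1,1}$ is positive definite and $\theta^{0,2}=g\eta$ for a $\db$-closed $(0,2)$-form $\eta$.}
\msn
{\it Proof.} Choose a closed embedding $\iota:D\into\PP^m$, given by sections $s_0,\dots,s_m$ of a line bundle $L$ on $D$. We first extend $\iota$ to a $C^\infty$ map which is holomorphic modulo $g$.
\sk
Let $\A$ be the sheaf-theoretic restriction to $E$ of the sheaf of complex $C^\infty$ functions on $\X$. There is a ring homomorphism $\OO_D\to\A/g\A$. Since $g$ vanishes on $E$, the sequence
$$0\to g\A\xrightarrow{\exp}\A^\times\to(\A/g\A)^\times\to1$$
is exact. By partitions of unity, $\A$-modules have no higher cohomology. From $H^2(E,g\A)=0$ we get an invertible $\A$-module $\Lc$ with $\Lc/g\Lc=L\otimes_{\OO_D}\A/g\A$. From $H^1(E,g\Lc)=0$ we see that the $s_k$ lift to sections of $\Lc$. The lifts have no common zero on $E$, so they define a $C^\infty$ map $u$ from a neighborhood of $E$ to $\PP^m$. Near any point of $E$, in standard affine coordinates $w_1,\dots,w_m$ of $\PP^m$, we have by construction
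$$u=h+gv,\leqno(2.3.1)$$
where $h$ is a local holomorphic extension of $\iota$ and $v$ is a $C^\infty$ map to $\C^m$.
\sk
With $\om_{\rm FS}$ the Fubini--Study form, consider the closed real form
$$\theta:=u^*\om_{\rm FS}+i\,dg\wedge d\bar g.$$
It is the pull-back by $(u,g)$ of a K\"ahler form on $\PP^m\times\C$. At a point $x\in E$ we have $du=dh+v(x)\,dg$, which is complex linear. On the Zariski tangent space $T_xD=\ker dg$ it coincides with $d\iota$, which is injective. So $d(u,g)$ is complex linear and injective at $x$. It follows that $\theta^{1,1}$ is positive definite along $E$, and hence near $E$.
\sk
Write $\om_{\rm FS}=\sum c_{kl}\,dw_k\wedge d\bar w_l$. By (2.3.1) we have $\db u_k=g\,\db v_k$, and so
$$\theta^{0,2}=g\sum c_{kl}(u)\,\db v_k\wedge\db\bar u_l.$$
Thus $\eta:=\theta^{0,2}/g$ extends smoothly across $E$. As $g\,\db\eta=(d\theta)^{0,3}=0$, it is $\db$-closed.\qed
\msn
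{\bf 2.4.~Proof of Theorem 2\,(iii).} Choose $\db$-closed $(0,2)$-forms $\gamma_1,\dots,\gamma_r$ which represent a basis of $M^2$. By Dolbeault's theorem every $\db$-closed $(0,2)$-form can be written as
$$b(g)\cdot\gamma+\db\beta,\qquad b\in\C\{z\}^r,\leqno(2.4.1)$$
where $b(g)\cdot\gamma:=\sum_kb_k(g)\gamma_k$ and $\beta$ is a $(0,1)$-form. By (2.2.1), its class in $H^2(D,\OO_D)\cong\C^r$ is $b(0)$. We fix $b$ and $\beta$ so that (2.4.1) is the form $\eta$ of Lemma~2.3.
\sk
Let $e$ run through a basis of $\C^r$ over $\R$. By Lemma~2.1 and de Rham's theorem, there is a closed real $2$-form $\al_e$ whose class in $H^2(E,\R)$ is sent to $e$ by $\kappa$. This means that
$$\al_e^{0,2}=a_e(g)\cdot\gamma+\db\beta_e,\qquad a_e\in\C\{z\}^r,\quad a_e(0)=e,$$
for some $(0,1)$-form $\beta_e$. Replacing $\al_e$ with $\al_e-d(\beta_e+\bar\beta_e)$, we may assume $\beta_e=0$. Extend $e\mapsto\al_e$ and $e\mapsto a_e$ to $\C^r$ by $\R$-linearity. Only finitely many choices have been made, so all the forms and identities above are valid near the compact set $g^{-1}(B)$, for some closed disk $B$ centered at $0$.
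\sk
The $\R$-linear endomorphism $e\mapsto a_e(t)$ of $\C^r$ tends to the identity as $t\to0$. For small $t$ there is therefore a unique $e(t)\in\C^r$ with
$$a_{e(t)}(t)=t\,b(t),$$
and $e(t)=O(|t|)$. Regarding $t$ as a constant, define the closed real form
$$\theta_t:=\theta-\al_{e(t)}-d(t\beta+\bar t\bar\beta).\leqno(2.4.2)$$
Its $(0,2)$-part is
$$\theta_t^{0,2}=\bigl(g\,b(g)-a_{e(t)}(g)\bigr)\cdot\gamma+(g-t)\,\db\beta,$$
which vanishes where $g=t$. Being real, $\theta_t|_{\X_t}$ is thus of type $(1,1)$. Moreover $\theta_t-\theta=O(|t|)$ uniformly on $g^{-1}(B)$, so $\theta_t^{1,1}$ is positive definite there for small $t$. For small $t\ne0$, the restriction $\theta_t|_{\X_t}$ is therefore a K\"ahler form.\qed
\msn
{\bf Remark 2.4.} The positivity is checked on a fixed compact subset of the manifold $\X$. For this reason no estimate on the degenerating fibers is required.
\msn
{\bf 2.5.~Proof of Proposition 1.} By (1.1.1), the map $H^j(Z,F^pI_Z)\to H^j(Z,I_Z)$ is a direct summand of the corresponding map for $\Om_{\Zt}^\bullet$. The latter is injective since $\Zt$ is K\"ahler. This proves strictness.
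\sk
Put $N_p:=(\Gr_F^pN)[p]$. This is a direct summand of $\RR\rho_*\Om^p_{\Zt}$ which vanishes on a dense Zariski-open subset $U\subset Z$ with $\rho^{-1}(U)\simto U$. By strictness,
$$h^{p,q}(\Zt)-h^{p,q}_{\IH}(Z)=\dim H^q(Z,N_p).$$
We show that the right-hand side is zero for frontier $(p,q)$.
\sk
If $p=0$ or $p=n$, then $\RR\rho_*\Om^p_{\Zt}$ is the sheaf $\OO_Z$ or $\rho_*\om_{\Zt}$, by the hypothesis on $Z$ and by (1.1)\,(a) respectively. Neither sheaf has a nonzero local section vanishing on $U$. Hence $N_p=0$.
\sk
If $q=0$, an element of $H^0(Z,N_p)\subset H^0(\Zt,\Om^p_{\Zt})$ is a holomorphic form vanishing on $U$, so it is zero.
\sk
If $q=n$, consider the maps
$$H^n_c(U,\Om^p_U)\to H^n(\Zt,\Om^p_{\Zt})\to H^n(Z,N_p).$$
The second is the projection to a direct summand. The first is surjective by Serre duality on $\Zt$: a holomorphic $(n-p)$-form is zero if it pairs to zero with every $(p,n)$-form compactly supported in $U$. The composition is therefore surjective. But it factors through $H^n_c(U,N_p)=0$.\qed
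\msn
{\bf Remark 2.5.} The case $p=n$ is due to Saito, and is the content of \cite[Proposition~2.1]{KLS}. The case $q=0$ follows the way in which Kebekus and Schnell \cite{KeS} relate holomorphic forms to the intersection complex. Treating the four sides of the frontier directly spares us from proving Hodge symmetry for intersection cohomology.
\msn
{\bf 2.6.~Proof of Theorem 1.} Shrink $\De$ as in Theorem~2. Every $X_t$ has rational singularities, so $h^q(\OO_{\Xt_t})=h^q(\OO_{X_t})$ for any desingularization. Together with Theorem~2\,(ii), this gives (2).
\sk
Put $W_0:=\Yt$, and $W_t:=\X_t$ for $t\ne0$. Each $W_t\to X_t$ is a projective desingularization with $W_t$ K\"ahler, and $\Xt_t$ is bimeromorphic to $W_t$. By (1.1)\,(b) the Hodge filtration of $H^j(\Xt_t)$ is strict. Hodge symmetry, Serre duality, and (2) give
$$h^{0,q}(\Xt_t)=h^{q,0}(\Xt_t)=h^{n,n-q}(\Xt_t)=h^{n-q,n}(\Xt_t)=h^q(\OO_{X_0}).$$
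So the frontier Hodge numbers of $\Xt_t$ depend neither on $t$ nor on the desingularization. Proposition~1, applied to $W_t\to X_t$, gives the strictness for $\IH^j(X_t)$ and the remaining equalities in (1).\qed

\end{document}
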